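\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\wst{\mathsf{WST}}
\def\cc{\boldsymbol{c}}
\def\vv{\mathbf{v}}
\def\CT{\mathcal{C}^T}
\def\Stab{\mathrm{Stab}_T}
\def\eps{\varepsilon}

\title{An elementary proof of the local limit theorem\\ for weighted spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of K\'usz's theorem that weighted spanning trees of high degree almost regular networks converge locally to the Poisson(1) Galton--Watson tree conditioned to survive. The proof also gives her more general formula for almost balanced networks.

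Each vertex of the tree, in turn, proposes a random new parent, and the proposal is accepted unless it closes a cycle. This preserves the law of the tree, and a double count shows that few proposals are rejected. Hence almost all parents agree with independent random choices. For the uniform spanning tree of a graph with $N$ vertices and minimum degree $d$, the expected number of exceptions is at most $N\sqrt{2/d}$, which removes the logarithm from a bound of M\'esz\'aros and Peled.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Local limit of \texorpdfstring{$\wst$}{WST}'s on almost regular networks}

Near a typical vertex, a random spanning tree of a high degree graph looks as if every vertex had chosen its parent independently. In this paper we prove this directly from the definition of the tree, and deduce the local limit theorems of \cite{Kusz}.

An \emph{electric network} $(G,\cc)$ consists of a finite simple graph $G=(V,E)$ and conductances $c(e)\ge0$ on its edges. We put $c(u,v)=0$ for non-adjacent $u,v$ and $C_v:=\sum_u c(u,v)$. Edges of zero conductance play no role, so we delete them, and we call the network \emph{connected} if the remaining graph is. In that case the \emph{weighted spanning tree} $\wst(\cc)$ is the random spanning tree that takes the value $\sigma$ with probability $c(\sigma)/Z$, where $c(\sigma):=\prod_{e\in\sigma}c(e)$ and $Z:=\sum_\sigma c(\sigma)$. Unit conductances give the uniform spanning tree.

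\begin{defi}[\cite{Kusz}]\label{def:reg}
Networks $(G_n,\cc_n)$ form a \emph{high degree almost regular} sequence if there are $\gamma_n>0$ such that
\begin{itemize}
\item[$\circ$] $C_v=(1\pm o(1))\gamma_n$ for all but $o(|V(G_n)|)$ vertices $v$,
\item[$\circ$] $\sum_v C_v=(1\pm o(1))\gamma_n|V(G_n)|$, and
\item[$\circ$] $\max_e c_n(e)=o(\gamma_n)$.
\end{itemize}
\end{defi}

The local limit of the uniform spanning tree was found by Grimmett \cite{Grimmett} for complete graphs, by Hladk\'y, Nachmias and Tran \cite{HNT} for dense graphs, and by Nachmias and Peres \cite{NP} for high degree regular and almost regular graphs. A determinantal generalization of the regular case is in \cite{NPeled}. K\'usz repaired a gap in the almost regular case of \cite{NP} and allowed weights.

\begin{theorem}[Theorem 1.1 of \cite{Kusz}]\label{thm:main}
If $(G_n,\cc_n)$ is a high degree almost regular sequence of connected networks, then $\wst(\cc_n)$ converges locally to the Poisson(1) Galton--Watson tree conditioned to survive forever.
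\end{theorem}

We give a new proof of this theorem and of its extension to almost balanced networks, Theorem~\ref{thm:bal} below. The proof in \cite{Kusz} estimates effective resistances between pairs of vertices, passes to sets of vertices by a matrix perturbation argument, and then uses tightness and inclusion--exclusion. We need none of these steps. The applications to random environments in \cite{Kusz} are not treated here.

\subsection{Coupling with the 1-out model}

Write $p(u,v):=c(u,v)/C_u$. The \emph{1-out model} is the random map $f:V\to V$ whose values are independent, with $\P(f(u)=v)=p(u,v)$. To compare it with a spanning tree, fix any vertex $o$ and encode the tree by its \emph{parent map} $\tau:V\setminus\{o\}\to V$, which sends each vertex one step towards $o$.

\begin{theorem}\label{thm:coupling}
Let $(G,\cc)$ be a connected network on $N\ge2$ vertices. Let $W\subseteq V$ and $\delta>0$ be such that $c(e)\le\delta C_w$ for all $e\in E$ and $w\in W$. Then the parent map $\tau$ of $\wst(\cc)$ can be coupled with $f$ so that the set $D:=\{o\}\cup\{v\ne o:\tau(v)\ne f(v)\}$ satisfies
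\[
\E|D|\le |V\setminus W|+\sqrt{2\delta}\,N .
\]
\end{theorem}

The 1-out model was used to count spanning trees by Alon \cite{Alon} and Kostochka \cite{Kostochka}. K\'usz \cite[Remark 2.8]{Kusz} observed, as a consequence of her formula, that it has asymptotically the same local statistics as the $\wst$.

The closest earlier work is that of M\'esz\'aros and Peled \cite{MP}. For unweighted graphs of minimum degree $d$, they couple the two models so that $O(N\log d/\sqrt d)$ edges differ on average, and they deduce the local limit for regular graphs. Their coupling follows quickly from two theorems, Kostochka's lower bound on the number of spanning trees \cite{Kostochka} and Marton's transportation inequality \cite{Marton}. The plan of obtaining the local limit from such a coupling is theirs, and so is the Cauchy--Schwarz argument in Lemma~\ref{lem:nbhd}. What we add is the following.

\begin{itemize}
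\item[$\circ$] The coupling is explicit, and its proof quotes no result. It consists of a detailed balance equation and a double count, Lemma~\ref{lem:count}, and takes about a page in all.
\item[$\circ$] It covers weights and exceptional vertices, as Theorem~\ref{thm:main} requires. The argument of \cite{MP} needs the choices $(f(v))_{v\ne o}$ to form a tree with probability $e^{-o(N)}$, and this can fail under Definition~\ref{def:reg}. Indeed, if two equal cliques with unit conductances are joined by one edge of conductance $\eta$, then that probability is at most $\eta$, which may be arbitrarily small.
\item[$\circ$] In the setting of \cite{MP} we may take $W=V$ and $\delta=1/d$. The two edge sets differ in at most $2|D|$ edges, so the bound improves to $2N\sqrt{2/d}$.
\end{itemize}

Our tools are classical. The update of a parent is a Metropolis step; a related law-preserving reattachment of leaves appears in \cite{BMS}. The bijection behind Lemma~\ref{lem:count} is familiar from the Markov chain tree theorem \cite{AT} and from rotor-routing \cite{HLMPPW}.

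\subsection{Outline}

Subsection~\ref{sub:background} fixes the notation and Subsection~\ref{sub:results} states the theorem for balanced networks. In Subsection~\ref{sub:proofs} we state four lemmata and derive the three theorems from them. The lemmata are proved in Subsection~\ref{sub:lemmata}.

\section{\texorpdfstring{$\wst$}{WST}'s on balanced networks}

\subsection{Background}\label{sub:background}

We write $B_H(x,r)$ for the ball of radius $r$ in a graph $H$, rooted at its center $x$, and $\cong$ for rooted isomorphism. Throughout, $X$ is a uniform vertex, independent of everything else. \emph{Local convergence} means that, for each $r$, the isomorphism class of the $r$-ball around $X$ converges in law.

The letter $T$ denotes a rooted tree of height $r$ on the vertices $1,\dots,k$. Its root is $1$, and its vertices of depth less than $r$ are $1,\dots,t$. The group of its root preserving automorphisms is $\Stab$.

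The $r$-ball of a Poisson(1) Galton--Watson tree is isomorphic to $T$ with probability $e^{-t}/|\Stab|$. Indeed, if $j$ has $d_j$ children, then $T$ has $\prod_{j\le t}d_j!/|\Stab|$ plane versions, each of probability $\prod_{j\le t}(e^{-1}/d_j!)$. Conditioning to survive forever biases this law by the size of generation $r$ \cite{Kesten}. So the conditioned tree $(\Gamma,\rho)$ is described, as in \cite[Subsection 1.2]{NP}, by
\begin{equation}\label{eq:limit}
\P\big(B_\Gamma(\rho,r)\cong T\big)=\frac{e^{-t}(k-t)}{|\Stab|}.
\end{equation}

\subsection{Result for balanced networks}\label{sub:results}

\begin{assum}\label{ass}
The network $(G,\cc)$ is connected and has $N\ge2$ vertices. The set $W\subseteq V$ and the numbers $\gamma>0$, $K\ge1$, $\delta\in(0,1]$ satisfy
\begin{itemize}
\item[$\circ$] $\gamma\le C_v\le K\gamma$ for all $v\in W$,
\item[$\circ$] $|V\setminus W|\le\delta N$ and $\sum_{v\notin W}C_v\le\delta\gamma N$, and
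\item[$\circ$] $c(e)\le\delta\gamma$ for all $e\in E$.
\end{itemize}
\end{assum}

Let $\CT$ be the set of tuples $\vv=(v_1,\dots,v_k)$ of distinct vertices of $W$, and let $T(\vv)$ be the copy of $T$ in which $j$ is renamed $v_j$. Put $b(x):=\sum_u p(u,x)$ and
\[
c(\vv):=\prod_{j\ell\in E(T)}c(v_j,v_\ell),\qquad
F(\vv):=\frac1N\exp\Big(-\sum_{j=1}^t b(v_j)\Big)\frac{\sum_{i=t+1}^kC_{v_i}}{\prod_{j=1}^kC_{v_j}} .
\]
Note that $c(\vv)=0$ unless $T(\vv)$ is a subgraph of $G$. From now on, the constants in $O(\cdot)$ depend only on $K$ and $T$.

\begin{theorem}\label{thm:bal}
Under Assumption~\ref{ass},
\[
\P\big(B_{\wst(\cc)}(X,r)\cong T\big)=\frac1{|\Stab|}\sum_{\vv\in\CT}F(\vv)c(\vv)+O\big(\delta^{2^{-r-1}}\big).
\]
\end{theorem}

Taking $W=\{v:\gamma\le C_v\le K\gamma\}$ along a sequence with $K$ fixed and $\delta\to0$ gives \cite[Theorem 2.2]{Kusz}.

\subsection{Proofs of the results}\label{sub:proofs}

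\subsubsection{The coupling}

Given a spanning tree, $[v,w]$ denotes the vertex set of its path from $v$ to $w$, endpoints included. We call $v$ a \emph{descendant} of $w$ if $w\in[v,o]$.

\begin{lemma}\label{lem:count}
In the $\wst$ of any connected network, every vertex $y$ satisfies
\[
\E\sum_{v,w\in V}c(v,w)\,\mathbf 1\big\{w\in[v,o],\ y\in[v,w]\big\}=C_y .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Start from a copy of $\wst(\cc)$ independent of $f$, and visit each vertex once, in a fixed order. When $w$ is visited, \emph{reject} $w$ and do nothing if $f(w)$ is a descendant of $w$ in the current tree. Otherwise make $f(w)$ the parent of $w$, which again gives a spanning tree. In particular, $o$ is always rejected.

Each step preserves the law of the tree. Indeed, the step at $w$ can only move between parent maps $\sigma,\sigma'$ that differ at $w$ alone. For any two such maps, it moves from $\sigma$ to $\sigma'$ with probability $p(w,\sigma'(w))$. Since $c(\sigma)=\prod_{v\ne o}c(v,\sigma(v))$, we have detailed balance:
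\[
c(\sigma)\,p(w,\sigma'(w))=c(\sigma')\,p(w,\sigma(w)).
\]
So the final tree $\tau$ is a $\wst$. The parent of $w$ changes only when $w$ is visited, so every vertex of $D$ was rejected.

The tree just before the visit to $w$ is a $\wst$ independent of $f(w)$. Hence $w$ is rejected with probability $\sum_v p(w,v)\P(w\in[v,o])$, where paths are taken in $\wst(\cc)$. Summing over $w\in W$,
\[
\E|D\cap W|\le\E\sum_{v\in V}R_v,\qquad\text{where }R_v:=\sum_{w\in W\cap[v,o]}p(w,v).
\]
For $w\in W$ and any $v,y$ we have
\[
p(w,v)\,p(y,v)=\frac{c(v,y)}{C_w}\cdot\frac{c(v,w)}{C_y}\le\delta\,\frac{c(v,w)}{C_y}.
\]
Expand $R_v^2$ as a sum over pairs of vertices. In each pair, call the one nearer to $v$ by $y$ and the other by $w$. Then Lemma~\ref{lem:count} gives
\[
\E\sum_vR_v^2\le2\delta\;\E\sum_v\sum_{w\in[v,o]}\sum_{y\in[v,w]}\frac{c(v,w)}{C_y}=2\delta N .
\]
By the Cauchy--Schwarz inequality, $\E\sum_vR_v\le\sqrt{2\delta}\,N$.
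\end{proof}

\subsubsection{The local limit for balanced and almost regular networks}

What remains is a computation with independent choices. The next three lemmata hold under Assumption~\ref{ass}. Let $H$ be the simple graph on $V$ with the edges $\{u,f(u)\}$. First, small sets have small neighborhoods in $H$.

\begin{lemma}\label{lem:nbhd}
Let $A\subseteq V$ be a random set, possibly depending on $f$, with $\E|A|\le aN$. Then
\[
\E\big|A\cup f(A)\cup f^{-1}(A)\big|\le\big(2a+2\delta+K\sqrt{2a}\big)N .
\]
\end{lemma}

Next, a single estimate absorbs all errors caused by the vertices outside $W$. For $x\in V$ and $\vv\in\CT$, put
\[
h(x):=\sum_{u\notin W}\Big(p(u,x)+\frac{c(u,x)}\gamma\Big),\quad
\eps(\vv):=\delta+\sum_{j=1}^kh(v_j),\quad
m(\vv):=\frac{c(\vv)}{N\gamma^{k-1}} .
\]

\begin{lemma}\label{lem:error}
We have $\sum_{\vv\in\CT}m(\vv)\eps(\vv)=O(\delta)$.
\end{lemma}

Finally, for $\vv\in\CT$ and $t<i\le k$, let $\mathcal E_i(\vv)$ be the event that
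\begin{itemize}
\item[$\circ$] $X=v_1$,
\item[$\circ$] $f$ moves each $v_j$ with $j\ne i$ one step along $T(\vv)$ towards $v_i$, and
\item[$\circ$] $f$ maps every other vertex, $v_i$ included, outside $\{v_1,\dots,v_t\}$.
\end{itemize}

\begin{lemma}\label{lem:prob}
For every $\vv\in\CT$,
\[
\sum_{i=t+1}^k\P(\mathcal E_i(\vv))=F(\vv)c(\vv)+O\big(m(\vv)\eps(\vv)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Since $c(e)\le\delta\gamma\le\delta C_w$ for $w\in W$, we may use the coupling of Theorem~\ref{thm:coupling}. The set
\[
A:=D\cup f(D)\cup\tau(D\setminus\{o\})\cup(V\setminus W)
\]
has expected size $O(\delta^{1/2})N$. Let $\mathcal G$ be the event that $B_H(X,r)$ misses $A$. Applying Lemma~\ref{lem:nbhd} $r$ times gives $\P(\mathcal G^c)=O(\delta^{2^{-r-1}})$.

Let $M$ be the number of pairs $(\vv,i)$ for which $\mathcal E_i(\vv)$ occurs. On $\mathcal E_i(\vv)$, each of $v_1,\dots,v_t$ has the same neighbors in $H$ as in $T(\vv)$, so $T(\vv)$ is a spanning tree of $B_H(X,r)$. In particular, $M\le k\cdot k!$ always.

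A vertex outside $A$ has the same image and the same preimages under $f$ as under $\tau$. Hence, on $\mathcal G$, the ball $B_H(X,r)$ equals $B_{\wst(\cc)}(X,r)$ and lies in $W\setminus\{o\}$, and $f=\tau$ on it. Thus $f$ moves the vertex $\tau^r(X)$, which has depth $r$, out of the ball, and it moves every other vertex of the ball one step towards $\tau^r(X)$.

It follows that, on $\mathcal G$, the event $\mathcal E_i(\vv)$ occurs if and only if $j\mapsto v_j$ is a rooted isomorphism from $T$ onto $B_{\wst(\cc)}(X,r)$ and $v_i=\tau^r(X)$. So on $\mathcal G$ we have $M=|\Stab|$ if this ball is isomorphic to $T$, and $M=0$ otherwise. Therefore
\[
|\Stab|\;\P\big(B_{\wst(\cc)}(X,r)\cong T\big)=\E M+O\big(\P(\mathcal G^c)\big),
\]
and $\E M=\sum_{\vv}F(\vv)c(\vv)+O(\delta)$ by Lemmata~\ref{lem:prob} and~\ref{lem:error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\eta_n\to0$ be a positive bound for all the relative errors in Definition~\ref{def:reg}, and let $W:=\{v:|C_v-\gamma_n|\le\eta\gamma_n\}$. Then
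\[
\sum_{v\notin W}C_v\le\big(1+\eta-(1-\eta)^2\big)\gamma_nN\le3\eta\gamma_nN .
\]
So for large $n$, Assumption~\ref{ass} holds with $\gamma=(1-\eta)\gamma_n$, $\delta=6\eta$ and $K=2$, and moreover $\gamma\le C_x\le(1+\delta)\gamma$ on $W$. Consequently, for $x\in W$,
\begin{equation}\label{eq:one}
\sum_{u\in W}\frac{c(u,x)}{\gamma}=1+O\big(\delta+h(x)\big)
\qquad\text{and}\qquad b(x)=1+O\big(\delta+h(x)\big).
\end{equation}
Since $s\mapsto e^{-s}$ is Lipschitz on $[0,\infty)$, the second estimate gives
\begin{equation}\label{eq:F}
F(\vv)c(\vv)=m(\vv)\big(e^{-t}(k-t)+O(\eps(\vv))\big).
\end{equation}

We claim that $\sum_{\vv\in\CT}m(\vv)=1+O(\delta)$. For $k=1$ the sum is $|W|/N$. For $k>1$, remove a non-root leaf of $T$ to get a tree $T'$, and fix $\vv'\in\mathcal C^{T'}$. By the first estimate in \eqref{eq:one}, the sum of $m(\vv)$ over the extensions $\vv$ of $\vv'$ is $m(\vv')(1+O(\eps(\vv')))$, because each of the $k-1$ vertices already used removes a term of size at most $\delta$ from that estimate. The claim follows by induction and Lemma~\ref{lem:error} for $T'$.

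Now sum \eqref{eq:F} over $\vv$, using the claim and Lemma~\ref{lem:error}. By Theorem~\ref{thm:bal},
\[
\P\big(B_{\wst(\cc_n)}(X,r)\cong T\big)\longrightarrow\frac{e^{-t}(k-t)}{|\Stab|}
\]
for every $T$ of height $r$. These limits are the probabilities \eqref{eq:limit}. They sum to one, so the ball converges in law.
\end{proof}

\subsection{Proofs of the lemmata}\label{sub:lemmata}

\subsubsection{The double count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
A \emph{unicycle} is a map $g:V\to V$ that sends each vertex to a neighbor and has exactly one cycle, possibly of length two. Its weight is $\prod_uc(u,g(u))$.

Given a spanning tree $\sigma$ and an oriented edge $(v,w)$ of $G$, direct $\sigma$ towards $v$ and add the arrow $v\to w$. The result is a unicycle $g$ of weight $c(\sigma)c(v,w)$, whose cycle has vertex set $[v,w]$. This is a bijection from the triples $(\sigma,v,w)$ to the pairs $(g,v)$ with $v$ on the cycle of $g$; its inverse deletes the arrow out of $v$. We compute the total weight of the unicycles whose cycle contains $y$ in two ways, by choosing $v$ in two ways.

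First choose $v=y$. The corresponding triples are all the $(\sigma,y,w)$, so the total weight is $ZC_y$.

Now choose for $v$ the unique cycle vertex such that $g(v)$ is the first cycle vertex in the orbit $o,g(o),g^2(o),\dots$. For any triple $(\sigma,v,w)$, this orbit begins with the path of $\sigma$ from $o$ to $v$. So it enters $[v,w]$ at $w$ if and only if $w\in[v,o]$. The corresponding triples are therefore those with $w\in[v,o]$ and $y\in[v,w]$, and their total weight is $Z$ times the expectation in the lemma.
\end{proof}

\subsubsection{Estimates for the 1-out model}

\begin{proof}[Proof of Lemma~\ref{lem:nbhd}]
Clearly $|f(A)|\le|A|$. With $Y_x:=|W\cap f^{-1}(x)|$, we have
\[
|f^{-1}(A)|\le|V\setminus W|+\sum_{x\notin W}Y_x+\sum_{x\in A\cap W}Y_x .
\]
Each $Y_x$ is a sum of independent indicators, with mean at most $C_x/\gamma$. So each of the first two terms has mean at most $\delta N$, and $\E Y_x^2\le K+K^2\le2K^2$ for $x\in W$. By the Cauchy--Schwarz inequality, the last term has mean at most $(\E|A|)^{1/2}(2K^2N)^{1/2}\le K\sqrt{2a}\,N$.
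\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Fix $j$ and $x\in W$. Sum $c(\vv)$ over all $\vv\in W^k$ with $v_j=x$, one coordinate at a time, starting with those farthest from $j$ in $T$. Each summation contributes a factor of at most $K\gamma$, so
\[
\sum_{\vv\in\CT:\,v_j=x}m(\vv)\le\frac{K^{k-1}}N .
\]
Also $\sum_{x\in V}h(x)=\sum_{u\notin W}(1+C_u/\gamma)\le2\delta N$. Hence the sum in the lemma is at most $(1+2k)K^{k-1}\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
Put $q_u:=\sum_{j\le t}p(u,v_j)\in[0,1]$, so that $\sum_uq_u=\sum_{j\le t}b(v_j)$. By independence,
\begin{equation}\label{eq:exact}
\P(\mathcal E_i(\vv))=\frac{c(\vv)}{N\prod_{j\ne i}C_{v_j}}\prod_{u\notin\{v_j:\,j\ne i\}}(1-q_u),
\end{equation}
and the fraction is at most $m(\vv)$. Compare the last product with $\prod_{u\in V}e^{-q_u}$ factor by factor, treating the missing factors as ones. All factors lie in $[0,1]$, and $|1-q-e^{-q}|\le q^2$. So the two products differ by at most
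\[
\sum_{j\ne i}q_{v_j}+\sum_{u\in W}q_u^2+\sum_{u\notin W}q_u
\le kt\delta+t^2K\delta+\sum_{j\le t}h(v_j)=O(\eps(\vv)).
\]
Here we used that $q_u\le t\delta$ on $W$ and $\sum_{u\in W}q_u\le tK$. Replacing the last product in \eqref{eq:exact} by $\exp(-\sum_{j\le t}b(v_j))$ and summing over $i$ gives exactly $F(\vv)c(\vv)$.
\end{proof}

\end{document}
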